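# How fast do the cells of a Poisson hyperplane mosaic become dense?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reitzner and Schneider proved that, under two conditions on the directional distribution, the translates of the cells of a stationary Poisson hyperplane mosaic in $\mathbb R^d$ are almost surely dense in the space of convex bodies. We determine the rate. If the directional distribution dominates a multiple of the uniform one, then almost surely, for all convex bodies $K$ simultaneously, the best cell in the ball of radius $R$ approximates a translate of $K$ with error
$$(c(K)+o(1))\,(\log\log R/\log R)^{2/(d-1)}.$$
The constant $c(K)$ is explicit and does not depend on the process. No smoothness of $K$ is assumed. We also find the order of approximation for polytopes and the logarithmic small-ball asymptotics of the typical cell, and we weaken the hypotheses of the known qualitative theorems.

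## 1. Introduction

Throughout, $d\ge2$ and $k=d-1$. Let $X$ be the mosaic of a stationary Poisson hyperplane process in $\mathbb R^d$ with intensity $\gamma>0$ and directional distribution $\varphi$. Here $\varphi$ is an even probability measure on $\mathbb S^k$, not concentrated on a great subsphere.

Let $\mathcal K^d$ be the space of convex bodies (nonempty compact convex sets) with the Hausdorff metric $\delta$, and put $\bar\delta(K,L)=\min_x\delta(K+x,L)$. We write $B(x,R)$ for a closed ball, $B_R=B(0,R)$ and $K_s=K+B_s$. The support function of $K$ is $h_K$, Lebesgue measure is $\lambda$, and $\sigma$ is the uniform probability measure on $\mathbb S^k$.

### Previous results

Consider the following conditions.

- **(A)** The support of $\varphi$ is $\mathbb S^k$.
- **(B)** Every great subsphere has $\varphi$-measure zero.

Under (A) and (B), Reitzner and Schneider [10] proved that almost surely the translates of the cells are dense in $\mathcal K^d$, and that every combinatorial type of simple $d$-polytope occurs infinitely often. Under (A), they proved that the distribution of the typical cell $Z$ has full support. Schneider [12], again under (A) and (B), improved "infinitely often" to "with positive density". None of these results gives a rate.

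Two quantitative results are related. Bonnet, Calka and Reitzner [1] proved, for well-spread $\varphi$, that $Z$ has $n$ facets with probability $n^{-2n/k}e^{O(n)}$. Hug and Schneider [8] studied the approximation of $K$, as $\gamma\to\infty$, by the polytope obtained after deleting all hyperplanes that meet $K$. That polytope is in general not a cell.

### New results

Put
$$\Delta_R(K)=\min\{\bar\delta(Q,K):Q\in X,\ Q\subset B_R\},\qquad \rho_R=\Big(\frac{\log\log R}{\log R}\Big)^{2/k},$$
with $\min\emptyset=\infty$. The density theorem of [10] says that $\Delta_R(K)\to0$ for all $K$. Define
$$\mathcal A(K)=\int_{\partial K}\sqrt{\Gamma_K}\,d\mathcal H^k,\qquad b(K)=\frac{\vartheta_k}{2^k\kappa_k}\,\mathcal A(K).$$
Here $\Gamma_K$ is the generalized Gauss curvature, which exists almost everywhere, and $\mathcal A(K)=0$ if $K$ has empty interior. The number $\kappa_k$ is the volume of the unit ball of $\mathbb R^k$, and $\vartheta_k$ is the least density of a covering of $\mathbb R^k$ by equal balls.

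Our main hypothesis is:

- **(A⁺)** $\varphi\ge c_0\sigma$ for some $c_0>0$.

It holds in the isotropic case. It allows atoms, so it does not imply (B).

**Theorem 1.** *Assume* (A⁺). *Almost surely, for all $K\in\mathcal K^d$ simultaneously,*
$$\lim_{R\to\infty}\frac{\Delta_R(K)}{\rho_R}=\Big(\frac{d+1}{d(d-1)}\,b(K)\Big)^{2/(d-1)}.\tag{1}$$
*Moreover, for every $D>0$ there are constants $0<c<C<\infty$ such that, almost surely, for all large $R$,*
$$c\rho_R\le\sup_{K\subset B_D}\Delta_R(K)\le C\rho_R.\tag{2}$$
*The lower bounds in* (1) *and* (2) *hold for every $\varphi$.*

For the unit disc in the plane, the limit in (1) is $9\pi^2/16$. Some strengthening of (A) is unavoidable: under (A) and (B) alone the convergence can be arbitrarily slow (Section 7).

The next theorem quantifies the full-support theorem of [10].

**Theorem 2.** *Assume* (A⁺). *For every $K\in\mathcal K^d$, as $\varepsilon\to0$,*
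$$\log\mathbb P\{\bar\delta(Z,K)\le\varepsilon\}=-\Big(\frac{d+1}2\,b(K)+o(1)\Big)\,\varepsilon^{-k/2}\log\frac1\varepsilon .$$

For polytopes, $b(K)=0$. Their true rate is polynomial, and this characterizes them.

**Theorem 3.** *Assume $c_0\sigma\le\varphi\le c_1\sigma$ with positive constants, and fix $K\in\mathcal K^d$ with interior points. If $K$ is a polytope with $m$ facets, then almost surely*
$$\frac{\log\Delta_R(K)}{\log R}\to-\frac1{m-1},$$
*and $R^{1/(m-1)}\Delta_R(K)$ is bounded away from $0$ and $\infty$ in probability as $R\to\infty$. If $K$ is not a polytope, the limit is almost surely $0$.*

Finally, we weaken the hypotheses of the qualitative theorems of [10, 12]. Let $S=\operatorname{supp}\varphi$, and let $\mathcal P_S$ be the set of $d$-polytopes whose outer facet normals all lie in $S$. As in [12], a family of cells has *positive density* if the number of its members in $B_R$, divided by $R^d$, has positive lower limit.

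**Theorem 4.** *For every $\varphi$, the following hold almost surely.*

1. *The translates of the cells have the same closure as $\mathcal P_S$. They are dense in $\mathcal K^d$ if and only if* (A) *holds.*
2. *A simple combinatorial type occurs in $X$ if and only if it is represented in $\mathcal P_S$. In that case it occurs with positive density.*
3. *If $S$ has Hausdorff dimension $d-1$, every simple type occurs with positive density.*

Parts 1 and 2 are soft, and are to be expected from the weak mixing results of Bräu and Heinrich [3]. Part 3 applies, for example, when $S$ is a pair of arbitrarily small antipodal caps.

The proofs also give a deterministic result. Let $N(K,\varepsilon)$ be the least number of facets of a $d$-polytope $P$ with $\delta(P,K)\le\varepsilon$. Then
$$\varepsilon^{k/2}N(K,\varepsilon)\to b(K)\quad\text{for every }K\in\mathcal K^d.\tag{3}$$
For smooth bodies, formulas of this kind are due to Schneider [11], Gruber [7] and, for $C^2$ boundaries, Böröczky [2]. We use their idea of reducing approximation to covering by balls. We combine it with Dudley's idea [5] of working on the boundary of a parallel body.

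## 2. Tools and templates

We use two classical results.

**Entropy bound** (Bronshtein [4]). For $0<t\le1$, the convex bodies in $B_D$ can be divided into at most $\exp(C_Dt^{-k/2})$ classes of $\delta$-diameter at most $t$.

**Covering numbers** (see [7, 9]). Let $n(E,r)$ be the least number of balls of radius $r$ covering $E\subset\mathbb R^k$. If $J$ is a finite union of closed cubes, then $r^kn(J,r)\to\vartheta_k\lambda(J)/\kappa_k$ as $r\to0$.

The second statement extends to every compact $E\subset\mathbb R^k$. For each fixed $M\ge0$,
$$r^k\,n(E_{Mr},r)\to\vartheta_k\lambda(E)/\kappa_k.\tag{4}$$
To see this, take $J$ containing $E$ in its interior, with $\lambda(J\setminus E)$ small. This gives the upper bound. For the lower bound, enlarge the balls of a covering of $E$ by the factor $1+t$, and cover $J\setminus E_{tr}$ using a maximal $tr$-separated subset. Comparing volumes gives
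$$n(J,(1+t)r)\le n(E,r)+C(tr)^{-k}\lambda(J_{tr}\setminus E).$$
Now let $r\to0$, then $\lambda(J\setminus E)\to0$, then $t\to0$.

We generate the hyperplanes $\{\langle\cdot,u\rangle=\tau\}$ from a Poisson process $Y$ of pairs $(u,\tau)\in\mathbb S^k\times\mathbb R$ with intensity measure $\Theta=\gamma\varphi\otimes\lambda$. Fix $c_*>0$ and put $\mu=c_*\sigma\otimes\lambda$. Under (A⁺) we take $c_*=\gamma c_0$, so that $\mu\le\Theta$. Write $U(v,s)=\{u\in\mathbb S^k:|u-v|\le s\}$.

As in [10], we produce cells by prescribing one hyperplane in each of several sets.

**Definition.** A *$(K,\varepsilon)$-template* is a family of pairwise disjoint Borel sets
$$A_1,\dots,A_n\subset\{(u,\tau):|\tau-h_K(u)|\le\varepsilon\}$$
such that, for every choice $(u_j,\tau_j)\in A_j$, the set $P=\bigcap_j\{\langle\cdot,u_j\rangle\le\tau_j\}$ is a $d$-polytope with $\delta(P,K)\le\varepsilon$. Its *cost* is $\sum_j\log(1/\mu(A_j))$.

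**Proposition 5.** *Let $K\in\mathcal K^d$.*

(a) *$\liminf_{\varepsilon\to0}\varepsilon^{k/2}N(K,\varepsilon)\ge b(K)$.*

(b) *Let $b'>b(K)$. For all small $\varepsilon$ there is a $(K,\varepsilon)$-template with*
$$n\le b'\varepsilon^{-k/2},\qquad\min_j\mu(A_j)\ge\varepsilon^{2d},\qquad\text{cost}\le\frac{d+1}2\,b'\varepsilon^{-k/2}\log\frac1\varepsilon.\tag{5}$$

(c) *For each $D$ there are $b_D,\varepsilon_D>0$ such that a template satisfying* (5) *with $b'=b_D$ exists for all $K\subset B_D$ and all $\varepsilon<\varepsilon_D$.*

Parts (a) and (b) imply (3).

## 3. Proof of Proposition 5

Write $h=h_K$. Constants $C_K$ depend only on $K$.

### 3.1 The parallel surface

Let $\Sigma=\partial K_1$. Each $z\in\Sigma$ is uniquely of the form $z=x+w$, with $x\in\partial K$ and $w$ an outer unit normal of $K$ at $x$. Every such pair $(x,w)$ occurs. We write likewise $z'=x'+w'$, and so on. Define
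$$g(z,z')=h(w')-\langle x,w'\rangle=\langle x'-x,w'\rangle\ge0 .$$
Then $g(z,z')+g(z',z)=\langle x-x',w-w'\rangle$. This inner product is therefore nonnegative. It follows that $x$ and $w$ are $1$-Lipschitz functions of $z$, and that
$$g(z,z')\le\langle x-x',w-w'\rangle\le\tfrac14|z-z'|^2.\tag{6}$$
Direct expansion gives
$$g(z',z'')=g(z',z)+g(z,z'')+\langle x-x',w''-w\rangle.\tag{7}$$

The surface $\Sigma$ is $C^1$, with Lipschitz unit normal $w$. By Rademacher's theorem, at almost every $z$ the normal has a derivative $W=W_z$ on $w^\perp$. It is symmetric and satisfies $0\le W\le I$. With $\pi$ the orthogonal projection onto $w^\perp$, put
$$q_z(\xi)=\langle W(I-W)\pi\xi,\pi\xi\rangle,\qquad\det q_z=\det\big(W(I-W)\big).$$
Then
$$\mathcal A(K)=\int_\Sigma\sqrt{\det q_z}\,d\mathcal H^k(z).\tag{8}$$
Indeed, $z\mapsto x$ has Jacobian $\det(I-W)$. If $K$ has interior points, Alexandrov's theorem gives, at almost every $x\in\partial K$, a unique normal and a shape operator $S_x$. At these points $W=S_x(I-W)$, so $\sqrt{\det q_z}=\sqrt{\Gamma_K(x)}\det(I-W)$. The area formula [6] gives (8).

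If $K$ lies in a hyperplane with unit normal $e$, then $\det(I-W)=0$ wherever $w\ne\pm e$. (The range of $I-W$ lies in $e^\perp\cap w^\perp$.) Also $W=0$ almost everywhere on $\{w=\pm e\}$. So both sides of (8) vanish.

At every point where $W_z$ exists,
$$\omega(z,s):=s^{-2}\sup_{z',z''\in\Sigma\cap B(z,s)}|2g(z',z'')-q_z(z'-z'')|\to0\quad(s\to0).\tag{9}$$
To prove this, write $\Sigma$ near $z$ as the graph of $-f$ over its tangent plane, so that $\nabla f(y)=Wy+o(|y|)$. Let $y',y''$ correspond to $z',z''$, and put $\xi=y'-y''$. Then $w'-w''=W\xi+o(s)$, and
$$\langle z''-z',w''\rangle=\frac{f(y')-f(y'')-\langle\nabla f(y''),\xi\rangle}{\sqrt{1+|\nabla f(y'')|^2}}=\tfrac12\langle W\xi,\xi\rangle+o(s^2).$$
Now (9) follows from $g(z',z'')=\langle z''-z',w''\rangle-\frac12|w'-w''|^2$.

**Lemma 6.** *Let $0<\eta<1/2$. There are pairwise disjoint compact sets $G_0,G_1,\dots,G_p\subset\Sigma$, with $G:=G_1\cup\dots\cup G_p$ possibly empty, such that:*

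(i) *$\mathcal H^k(\Sigma\setminus(G_0\cup G))<\eta$, the convergence* (9) *is uniform on $G_0\cup G$, and $\det q_z=0$ on $G_0$.*

(ii) *For each $i\ge1$, a linear map $T_i:\mathbb R^d\to\mathbb R^k$ maps a relatively open neighbourhood $V_i\subset\Sigma$ of $G_i$ bi-Lipschitz onto an open set. Moreover,*
$$\big|q_z(\xi)-|T_i\xi|^2\big|\le\eta|T_i\xi|^2\quad(z\in G_i,\ \xi\in V_i-V_i),$$
$$\Big|\sum_{i\ge1}\lambda(T_iG_i)-\mathcal A(K)\Big|\le C_K\eta .$$

(iii) *There is $c>0$ such that $g(z,z')$ and $g(z',z)$ are both at least $c|z-z'|^2$, for all $z\in G$ and $z'\in\Sigma$.*

*Proof.* Apply Lusin's theorem, and Egorov's theorem along $s=2^{-j}$. We obtain compact sets $G_0\subset\{\det q=0\}$ and $G'\subset\{\det q>0\}$ on which $q$ is continuous and (9) is uniform, and whose union misses measure less than $\eta/2$.

For $z_0\in G'$ choose a linear $T:\mathbb R^d\to\mathbb R^k$ with $|T\xi|^2=q_{z_0}(\xi)$. It is the projection onto the tangent plane followed by an isomorphism. So it maps a small neighbourhood $V$ of $z_0$ in $\Sigma$ bi-Lipschitz onto an open set. Shrink $V$ so that, for $z\in V\cap G'$, the first inequality in (ii) holds and the Jacobian of $T|_\Sigma$ at $z$ is within $\eta$ of $\sqrt{\det q_z}$.

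Cover $G'$ by finitely many such neighbourhoods, and partition $G'$ into Borel pieces subordinate to this cover. Replace the pieces by compact subsets $G_i$, losing total measure less than $\eta/2$. By (8), this proves (i) and (ii).

By (i) and (ii), assertion (iii) holds when $|z-z'|$ is below some fixed positive number. By compactness, it remains to show that $g(z,z')$ and $g(z',z)$ do not vanish for $z\in G$ and $z'\ne z$. The local bound excludes each of the following:

- A point $x'\ne x$ of $K$ has normal $w$. Then $g(\tilde x+w,z)=0$ for all $\tilde x\in[x,x']$.
- There is a unit normal $w'\ne\pm w$ at $x$. Then $g(z,x+\tilde w)=0$ for all $\tilde w$ on the arc from $w$ to $w'$.
- The vector $-w$ is a normal at $x$. Then $K\subset x+w^\perp$, and $g(\cdot,z)\equiv0$.

Thus $x$ is the only point with normal $w$, and $w$ is the only unit normal at $x$. But $g(z,z')=0$ means that $w'$ is a normal at $x$, and $g(z',z)=0$ means that $w$ is a normal at $x'$. Either forces $z'=z$. ∎

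Fix $\eta$ and these sets. Put $r=2\sqrt\varepsilon$ and let $\varepsilon\to0$. In the rest of this section, $O(\cdot)$ and $o(\cdot)$ may depend on $K$, $\eta$ and the sets, but are uniform in the points considered. For $z\in G$ we have two localization rules.

**(L1)** If $g(z',z'')=O(r^2)$ and one of $z',z''$ is within $O(r)$ of $z$, then both are.

This follows from (7) and (iii), which give
$$g(z',z'')\ge c|z'-z|^2+c|z''-z|^2-|z'-z|\,|z''-z|.$$

**(L2)** If $|w'-w|=O(r)$, then $|z'-z|=O(r)$.

This follows from (6) and (iii), which give $c|z-z'|^2\le|z-z'|\,|w-w'|$.

### 3.2 Proof of (a)

Let $P$ be a $d$-polytope with $\delta(P,K)\le\varepsilon$ and facet normals $w_1,\dots,w_n$. Choose $z_j\in\Sigma$ with normal $w_j$. For $z\in\Sigma$, the point $x+\varepsilon w$ is not interior to $P$. Hence some $j$ satisfies $\langle x+\varepsilon w,w_j\rangle\ge h_P(w_j)\ge h(w_j)-\varepsilon$. Thus
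$$\text{for every }z\in\Sigma\text{ there is }j\text{ with }g(z,z_j)\le2\varepsilon.\tag{10}$$

If $z\in G_i$ with $i\ge1$, then (iii) gives $|z-z_j|=O(r)$. By (i) and (ii),
$$(1-\eta)|T_i(z-z_j)|^2\le4\varepsilon+o(\varepsilon).$$
So $T_iG_i$ is covered by balls of radius $2\sqrt{(1+3\eta)\varepsilon}$ centred at points $T_iz_j$ with $z_j$ within $O(r)$ of $G_i$. For small $\varepsilon$, different sets $G_i$ use different indices $j$. By (4),
$$\liminf_{\varepsilon\to0}\varepsilon^{k/2}N(K,\varepsilon)\ge(1+3\eta)^{-k/2}\big(b(K)-C_K\eta\big).$$
Let $\eta\to0$. ∎

### 3.3 Proof of (b)

**Step 1: a net.** We choose at most $(b(K)+C_K\eta)\varepsilon^{-k/2}$ *good* points of $\Sigma$, each within $O(r)$ of $G$, and at most $C_K\eta\,\varepsilon^{-k/2}$ *bad* points. For every $z\in\Sigma$ there will be a chosen point $z^*$ with $|z-z^*|=O(r)$ and
$$g(z,z^*)\le\begin{cases}(2+2\eta+o(1))\,\varepsilon&\text{if }z^*\text{ is good},\\ \varepsilon&\text{if }z^*\text{ is bad}.\end{cases}\tag{11}$$
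We use the fact that $\mathcal H^k(\Sigma\cap B(z,s))\ge s^k/C_K$ for $z\in\Sigma$ and small $s$.

*Points within $r$ of $G_i$, $i\ge1$.* Cover their image under $T_i$ by a least number of balls of radius $r$. For small $r$, each centre equals $T_iz^*$ for some $z^*\in V_i$ within $O(r)$ of $G_i$. These are the good points, and (4) and (ii) bound their number. If $|T_i(z-z^*)|\le r$, then $|z-z^*|=O(r)$. By (i) and (ii), $2g(z,z^*)\le(1+\eta)r^2+o(r^2)$.

*Points within $r$ of $G_0$.* Put $L=1/\eta$. A maximal $Lr$-separated subset of $G_0$ has at most $C_K(Lr)^{-k}$ points $\tilde z$, and the balls $B(\tilde z,2Lr)$ cover the points in question. The seminorm $\sqrt{q_{\tilde z}}$ has rank at most $k-1$ and is bounded by the Euclidean norm. Therefore $\Sigma\cap B(\tilde z,2Lr)$ contains an $r/2$-net for this seminorm with at most $C_KL^{k-1}$ points.

Declare the points of all these nets bad. There are at most $C_K\eta r^{-k}$ of them. By (i), a suitable net point satisfies $2g(z,z^*)\le r^2/4+o(r^2)\le2\varepsilon$.

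*The remaining points.* Take a maximal $r$-separated subset of them, and declare its points bad. The balls of radius $r/3$ around these points are disjoint and miss $G_0\cup G$. By (i), there are at most $C_K\eta r^{-k}$ of them. By (6), $g(z,z^*)\le r^2/4=\varepsilon$.

**Step 2: the sets.** Put $\beta=1/\log(1/\varepsilon)$ and $\varepsilon'=(1+3\eta)\varepsilon$. Among the normals of the good points, take a maximal subset with mutual distances greater than $2\beta r$. For each $v$ in this subset, form the *good set*
$$\{(u,h(u)-s):u\in U(v,\beta r),\ (1-\beta)\varepsilon\le s\le\varepsilon\}.$$
For the $j$-th bad point $z^*$, form the *bad set*
$$\{(u,h(u)+s):u\in U(w^*,\beta\varepsilon),\ (j-1)\varepsilon^d<s\le j\varepsilon^d\}.$$
These sets are pairwise disjoint. Since $j=O(\varepsilon^{-k/2})$, we have $j\varepsilon^d=o(\varepsilon)$.

A good set has $\mu$-measure of order $\beta^d\varepsilon^{(d+1)/2}$. A bad set has measure of order $\beta^k\varepsilon^{2d-1}$. Both exceed $(\varepsilon')^{2d}$ for small $\varepsilon$. The total cost is at most
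$$\Big(\frac{d+1}2\,b(K)+C_K\eta+o(1)\Big)\varepsilon^{-k/2}\log\frac1\varepsilon .$$
If $\eta$ is small enough in terms of $K$ and $b'$, then (5) holds with $\varepsilon'$ in place of $\varepsilon$.

It remains to show that the sets form a $(K,\varepsilon')$-template. Choose one pair $(u,\tau)$ from each set, and let $P$ be the resulting intersection of halfspaces. For each chosen $u$ fix $z_u=x_u+u\in\Sigma$. If $u$ comes from a good set, then $z_u$ is within $O(r)$ of $G$, by (L2).

**Step 3: $K\subset P_{\varepsilon'}$.** Let $z=x+w\in\Sigma$. The point $x$ satisfies all bad inequalities strictly. If it also satisfies all good inequalities strictly, then $x\in\operatorname{int}P$.

Otherwise $g(z,z_u)\le\varepsilon$ for some good $u$, so $z$ is within $O(r)$ of $G$ by (L1). We claim that then, for every $z'\in\Sigma$,
$$h(w')-\langle x-\varepsilon'w,w'\rangle=g(z,z')+\varepsilon'\langle w,w'\rangle>\varepsilon .$$
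This is clear if $g(z,z')>\varepsilon+\varepsilon'$. In the other case (L1) gives $\langle w,w'\rangle=1-o(1)$, which again suffices. Hence $x-\varepsilon'w\in\operatorname{int}P$.

So $P$ has interior points and $\partial K\subset P_{\varepsilon'}$. By convexity, $K\subset P_{\varepsilon'}$.

**Step 4: $P\subset K_{\varepsilon'}$.** Let $z\in\Sigma$, and take $z^*$ as in (11). If $z^*$ is good, some chosen good pair $(u,\tau)$ has $|u-w^*|\le3\beta r$. If $z^*$ is bad, some chosen bad pair has $|u-w^*|\le\beta\varepsilon$. In both cases $\langle u,w\rangle=1-o(1)$.

Since $h(w^*)\ge\langle x_u,w^*\rangle$,
$$h(u)-\langle x,u\rangle\le g(z,z^*)+\langle x_u-x,u-w^*\rangle\le g(z,z^*)+o(\varepsilon).$$
The last step uses $|x_u-x|=O(r)$ in the good case, by (L2), and $|x_u-x|\le\operatorname{diam}K$ in the bad case. Consequently
$$\langle x+\varepsilon'w,u\rangle-\tau\ \ge\ \varepsilon'-g(z,z^*)+(h(u)-\tau)-o(\varepsilon).$$
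By (11), the right side is at least $\eta\varepsilon-o(\varepsilon)$ in the good case and $3\eta\varepsilon-o(\varepsilon)$ in the bad case. It is therefore positive.

Thus $P$ misses $\partial K_{\varepsilon'}$. Since $P$ is convex and meets $K_{\varepsilon'}$ by Step 3, it is contained in $K_{\varepsilon'}$. ∎

### 3.4 Proof of (c)

Use no good points, and let the bad points form a maximal $r$-separated subset of $\Sigma$. Then (11) follows from (6). The balls of radius $r/3$ around these points are disjoint and lie in $K_{1+r}\setminus K_{1-r}$. By Steiner's formula this set has volume at most $C_Dr$, so there are at most $C_Dr^{-k}$ points.

Now carry out Steps 2–4 with $\varepsilon'=2\varepsilon$. Lemma 6 is not needed, and all error terms are uniform over $K\subset B_D$. ∎

## 4. Two probability estimates

The first estimate is a bounded-diameter counterpart of the upper bound in [1].

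**Lemma 7.** *For every $\varphi$ and $D$ there is $C$ such that, for all $n\ge1$,*
$$\mathbb P\{\text{some cell contained in }B_D\text{ has at least }n\text{ facets}\}\le C^nn^{-n(d+1)/k}.$$

*Proof.* Suppose that a cell $Q$ has at least $n$ facets and that $\delta(Q,L)\le t$. Then $Y$ has at least $n$ points in
$$\{|\tau-h_L(u)|\le t\}\cup\{|\tau+h_L(-u)|\le t\}.$$
This set has $\Theta$-measure at most $4\gamma t$. Hence, for each fixed $L\in\mathcal K^d$,
$$\mathbb P\{\text{such a cell exists}\}\le(4\gamma t)^n/n!.\tag{12}$$
Take $t=n^{-2/k}$, and sum over representatives $L$ of the at most $e^{C_Dn}$ classes given by the entropy bound. Since $1+2/k=(d+1)/k$, the lemma follows. ∎

For the second estimate assume (A⁺). Write $Y$ as the union of independent Poisson processes $Y'$ and $Y''$ with intensity measures $\mu$ and $\Theta-\mu$. A translation by $x\in\mathbb R^d$ acts by $(u,\tau)+x=(u,\tau+\langle u,x\rangle)$ and preserves both measures. Fix $D>1$, and put
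$$\Lambda_x=\{(u,\tau):|\tau-\langle u,x\rangle|\le D\},\qquad\theta(x)=\Theta(\Lambda_0\cap\Lambda_x)\le2\gamma D .$$
Thus $\Lambda_x$ describes the hyperplanes meeting $B(x,D)$. We have
$$\int_{B_R}\theta(x)\,dx\le CR^{d-1},\qquad\mu(\Lambda_0\cap\Lambda_x)\le C/|x|.\tag{13}$$
The first bound follows from Fubini's theorem, for every $\varphi$, because a slab of width $2D$ meets $B_R$ in volume $O(R^{d-1})$. The second holds because $|\langle u,x\rangle|\le2D$ on $\Lambda_0\cap\Lambda_x$.

Let $K\subset B_{D-1}$ and $\varepsilon\le1$. Let $A_1,\dots,A_n$ be a $(K,\varepsilon)$-template with $a_j=\mu(A_j)>0$. Define $E_x$ to be the event that $Y\cap\Lambda_x$ consists of exactly $n$ points, all from $Y'$, one in each $A_j+x$. Its probability is
$$p=e^{-2\gamma D}\prod_ja_j.\tag{14}$$
On $E_x$ there is a cell $Q\subset B(x,D)$ with $\delta(Q,K+x)\le\varepsilon$.

**Lemma 8.** *Let $R\ge2D$ and $m_{ij}(x)=\mu(A_i\cap(A_j+x))/(a_ia_j)$. Then*
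$$\mathbb P\{\Delta_R(K)>\varepsilon\}\le\frac C{R^d}\int_{B_R}\Big(\frac{\mathbb P(E_0\cap E_x)}{p^2}-1\Big)^+dx,\tag{15}$$
$$\frac{\mathbb P(E_0\cap E_x)}{p^2}\le e^{\theta(x)}\prod_{i,j}\big(1+m_{ij}(x)\big).\tag{16}$$
*Consequently, if $0<a\le\min(1,a_1,\dots,a_n)$, then*
$$\mathbb P\{\Delta_R(K)>\varepsilon\}\le C\big(a^{-2}R^{-1}+a^{-2d}R^{-d}e^{\rm cost}\big).\tag{17}$$
*The constant $C$ depends only on $d,D,\gamma,c_0$.*

*Proof.* Let $I=\int_{B_{R/2}}\mathbf 1_{E_x}\,dx$. If $I>0$, then $\Delta_R(K)\le\varepsilon$. Chebyshev's inequality gives $\mathbb P\{I=0\}\le\operatorname{Var}I/(\mathbb EI)^2$, and (15) follows by stationarity.

On $E_0\cap E_x$, the points of $Y$ in $\Lambda_0\cup\Lambda_x$ are points $\xi_i\in A_i$ and $\xi'_j\in A_j+x$, all from $Y'$. The pairs $(i,j)$ with $\xi_i=\xi'_j$ form a partial matching $M$. By the multivariate Mecke formula [13, Corollary 3.2.3], the probability of this event with a given $M$ is at most
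$$e^{-\Theta(\Lambda_0\cup\Lambda_x)}\prod_{(i,j)\in M}\mu\big(A_i\cap(A_j+x)\big)\prod_{i\text{ unmatched}}a_i\prod_{j\text{ unmatched}}a_j .$$
This equals $p^2e^{\theta(x)}\prod_{(i,j)\in M}m_{ij}(x)$. Summing over $M$ proves (16).

For $|x|\ge a^{-2}$, disjointness of the template sets and (13) give
$$\sum_{i,j}m_{ij}(x)\le Ca^{-2}/|x|\le C.$$
By (16), the integrand in (15) is then at most $C(\theta(x)+a^{-2}/|x|)$. For $|x|<a^{-2}$ it is at most $1/p$. Integrating, and using (13) and (14), proves (17). ∎

## 5. Proofs of Theorems 1 and 2

Put $\ell_R=\log R/\log\log R$ and $\alpha_0=dk/(d+1)$. Then $\rho_R=\ell_R^{-2/k}$, and the limit claimed in (1) is $(b(K)/\alpha_0)^{2/k}$.

### Theorem 1: lower bounds

Fix an integer $D\ge1$ and a rational $\alpha>\alpha_0$. Every cell in $B_{2R}$ of diameter at most $D$ lies in one of $O(R^d)$ fixed balls of radius $2D$. By Lemma 7, the probability that one of these cells has at least $\alpha\ell_R$ facets is at most
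$$R^{\,d-\alpha(d+1)/k+o(1)}.$$
This is summable along $R=2^i$. By the Borel–Cantelli lemma, the following holds almost surely for all such $D$ and $\alpha$: for all large $R$, every cell in $B_R$ of diameter at most $D$ has fewer than $\alpha\ell_R$ facets.

Work on this event, and let $K$ be arbitrary. Suppose $t>0$ and $\Delta_R(K)\le t\rho_R$ for arbitrarily large $R$. The approximating cells have bounded diameter, so $N(K,t\rho_R)\le\alpha\ell_R$ for arbitrarily large $R$. Proposition 5(a) gives $b(K)\le\alpha t^{k/2}$. Hence
$$\liminf_{R\to\infty}\Delta_R(K)/\rho_R\ge(b(K)/\alpha_0)^{2/k}.$$
Taking $K$ to be a ball gives the lower bound in (2). No assumption on $\varphi$ was used.

### Theorem 1: upper bounds

Fix an integer $D\ge2$ and positive rationals $b',t,\zeta$ with $t^{k/2}>b'/\alpha_0$. Put $\varepsilon=t\rho_R$. Let $\mathcal F_R$ be the deterministic family of all $K\subset B_{D-1}$ that have a $(K,\varepsilon)$-template satisfying (5).

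Since $\log(1/\varepsilon)\sim(2/k)\log\log R$, the cost of such a template is at most
$$\Big(\frac{d\,b'}{\alpha_0t^{k/2}}+o(1)\Big)\log R\le(d-\chi)\log R,$$
for some fixed $\chi\in(0,1)$ and all large $R$. Apply (17) with $a=\varepsilon^{2d}=R^{-o(1)}$. Uniformly in $K\in\mathcal F_R$,
$$\mathbb P\{\Delta_R(K)>\varepsilon\}\le R^{-\chi+o(1)}.$$

By the entropy bound, $\mathcal F_R$ contains a $\zeta\varepsilon$-net with $\exp(O(\ell_R))=R^{o(1)}$ elements. Also $\Delta_R(K)\le\Delta_R(L)+\delta(K,L)$. A union bound and the Borel–Cantelli lemma show that almost surely, for all large $R=2^i$,
$$\Delta_R(K)\le(1+\zeta)\,t\rho_R\qquad\text{for all }K\in\mathcal F_R.\tag{18}$$

Intersect these events over the countably many choices of $D,b',t,\zeta$. By Proposition 5(b), every $K\subset B_{D-1}$ with $b(K)<b'$ belongs to $\mathcal F_R$ for all large $R$. Moreover, $\Delta_R$ is nonincreasing in $R$ and $\rho_{2R}/\rho_R\to1$. So (18) yields, for all $K$,
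$$\limsup_{R\to\infty}\Delta_R(K)/\rho_R\le(b(K)/\alpha_0)^{2/k}.$$

If $b'\ge b_D$, Proposition 5(c) shows that for large $R$ the family $\mathcal F_R$ contains all bodies in $B_{D-1}$. Then (18) gives the upper bound in (2). ∎

### Theorem 2

Let $K\subset B_{D-1}$ and $\varepsilon\le1$. Each cell is assigned a centre lying in it, as in [10]. Let $\nu$ be the number of cells $Q$ with centre in $B_D$ and $\bar\delta(Q,K)\le\varepsilon$. By the definition of the typical cell, $\mathbb E\nu$ is a fixed positive multiple of $\mathbb P\{\bar\delta(Z,K)\le\varepsilon\}$.

For any $(K,\varepsilon)$-template, $\mathbb E\nu\ge\mathbb P(E_0)=e^{-2\gamma D-\rm cost}$. Proposition 5(b) gives the required lower bound on the probability.

The upper bound is trivial if $b(K)=0$. Otherwise let $0<b''<b(K)$ and $n=\lceil b''\varepsilon^{-k/2}\rceil$. Every cell counted by $\nu$ lies in $B_{3D}$. For small $\varepsilon$ it has at least $n$ facets, by Proposition 5(a).

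Furthermore $\nu\le2^H$, where $H$ is the Poisson number of hyperplanes meeting $B_{3D}$, and $2^H$ has finite moments of all orders. For each $\zeta\in(0,1)$, Hölder's inequality and Lemma 7 give
$$\mathbb E\nu\le C_\zeta\big(C^nn^{-n(d+1)/k}\big)^{1-\zeta}.$$
Now use $\log n\sim\frac k2\log(1/\varepsilon)$, and let $\zeta\to0$ and $b''\to b(K)$. ∎

## 6. Proof of Theorem 3

Assume $0\in\operatorname{int}K$ and $K\subset B_{D-1}$. Constants may depend on $K$ and on the process. Throughout, $\varepsilon$ is small and $R$ is large.

Let $F(\varepsilon)$ be the probability that some cell $Q$ has $\delta(Q,K)\le\varepsilon$. Using an $\varepsilon$-net of translation vectors in $B_{R+1}$, we get
$$\mathbb P\{\Delta_R(K)\le\varepsilon\}\le C(R/\varepsilon)^dF(2\varepsilon).\tag{19}$$

**Bodies that are not polytopes.** A limit of polytopes with a bounded number of facets is a polytope, so $N(K,\varepsilon)\to\infty$. By (12), $F(\varepsilon)=O(\varepsilon^n)$ for every fixed $n$. Hence (19), with $\varepsilon=R^{-a}$, is summable along $R=2^i$ for every $a>0$. Since $\Delta_R$ is nonincreasing and eventually finite, $\log\Delta_R(K)/\log R\to0$ almost surely.

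**Polytopes: lower bound.** Let $v_1,\dots,v_m$ be the facet normals, and let $x_j$ be a relative interior point of the $j$-th facet. Since $K$ contains a half-ball centred at $x_j$,
$$h_K(u)-\langle x_j,u\rangle\ge c|u-v_j|\qquad(u\in\mathbb S^k).$$
By (10), a cell within $\varepsilon$ of $K$ has, for each $j$, a facet with normal $u\in U(v_j,2\varepsilon/c)$. The support value of this facet is within $\varepsilon$ of $h_K(u)$.

Thus each of $m$ disjoint sets of hyperplanes contains a hyperplane of the process. As $\varphi\le c_1\sigma$, each set has intensity $O(\varepsilon^d)$. So $F(\varepsilon)\le C\varepsilon^{dm}$, and (19) gives
$$\mathbb P\{\Delta_R(K)\le\varepsilon\}\le C(R\varepsilon^{m-1})^d.\tag{20}$$

**Polytopes: upper bound.** Put
$$A_j=U(v_j,\varepsilon)\times[h_K(v_j)-\varepsilon,\,h_K(v_j)+\varepsilon],\qquad j=1,\dots,m.\tag{21}$$
For any choice $(u_j,\tau_j)\in A_j$, the points $u_j/\tau_j$ are within $O(\varepsilon)$ of the vertices of the polar body of $K$. Hence $(1-C\varepsilon)K\subset P\subset(1+C\varepsilon)K$, and (21) is a $(K,C'\varepsilon)$-template.

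Each $a_j$ is of order $\varepsilon^d$, and $m_{ij}=0$ for $i\ne j$. If $(u,\tau)\in A_j\cap(A_j+x)$, then $|\langle u,x\rangle|\le2\varepsilon$. The part of $U(v_j,\varepsilon)$ satisfying this inequality has $\sigma$-measure at most $C\varepsilon^k/(1+|x|)$. Therefore
$$m_{jj}(x)\le\frac{C\varepsilon^{-d}}{1+|x|}\,\mathbf 1\{|\langle v_j,x\rangle|\le\varepsilon(2+|x|)\}.\tag{22}$$

Suppose $R\varepsilon^{m-1}\ge1$. Since $m\ge d+1$, also $R\varepsilon^d\ge1$. By (16), the integrand in (15) is at most
$$C\Big(\theta(x)+\prod_j\big(1+m_{jj}(x)\big)-1\Big).$$
The term $\theta$ contributes $O(1/R)$. Expand the product, and consider a term with $l$ factors $m_{jj}$.

Let $1\le l\le m-1$. For $i\ge0$, the indicator in (22) has integral $O(\varepsilon2^{id})$ over $B_{2^i}$. So the term contributes to (15) at most
$$CR^{-d}\varepsilon^{1-dl}\sum_{1\le2^i\le2R}2^{i(d-l)}.$$
For $l<d$ this is at most $C\varepsilon(R\varepsilon^d)^{-l}\le C\varepsilon$. For $d\le l\le m-1$ it is at most $C\varepsilon(R\varepsilon^l)^{-d}\log R\le C\varepsilon\log R$.

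Let $l=m$. The $v_j$ span $\mathbb R^d$, so the $m$ indicators together force $|x|\le C\varepsilon$. This term contributes at most $CR^{-d}\varepsilon^{d-dm}$.

Altogether,
$$\mathbb P\{\Delta_R(K)>C'\varepsilon\}\le C\big(R^{-1}+\varepsilon\log R+(R\varepsilon^{m-1})^{-d}\big).\tag{23}$$

Taking $\varepsilon=sR^{-1/(m-1)}$, with $s$ small in (20) and large in (23), proves the assertion in probability. For the almost sure limit take $\varepsilon=R^{-a}$, with $a>1/(m-1)$ in (20) and $0<a<1/(m-1)$ in (23). Both bounds are summable along $R=2^i$, and monotonicity in $R$ completes the proof. ∎

## 7. Arbitrary directional distributions

### Proof of Theorem 4, parts 1 and 2

Almost surely every cell belongs to $\mathcal P_S$. Conversely, fix $K\in\mathcal P_S$, translated so that $0\in\operatorname{int}K$, and take the template (21) with small $\varepsilon$. Each $\Theta(A_j)$ is positive. Define $E_x$ as in Section 4, but with $Y'=Y$. Then $p=\mathbb P(E_x)>0$.

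Evaluate the event $E_y$ on the process $Y\setminus\Lambda_x$. The resulting event is independent of $E_x$, and it differs from $E_y$ with probability at most $\theta(x-y)$. Hence
$$|\operatorname{Cov}(\mathbf 1_{E_x},\mathbf 1_{E_y})|\le\theta(x-y).$$
By the first bound in (13), $I_R=\int_{B_R}\mathbf 1_{E_x}\,dx$ has variance $O(R^{2d-1})$. Its mean is $p\lambda(B_R)$. Chebyshev's inequality along $R=2^i$, the Borel–Cantelli lemma and monotonicity give $\liminf I_R/R^d>0$ almost surely.

The cell produced by $E_x$ lies in $B(x,D)$. So a given cell arises only from a set of $x$ of volume at most $\lambda(B_D)$. The cells produced therefore have positive density.

These cells satisfy $\bar\delta(Q,K)\le C'\varepsilon$. If $K$ is simple and $\varepsilon$ is small, they also have the combinatorial type of $K$, since this type is stable under small perturbations of the facet hyperplanes.

Apply this to a countable dense subset of $\mathcal P_S$ with a sequence $\varepsilon\to0$, and to one representative of each simple type in $\mathcal P_S$. This proves part 2 and the first assertion of part 1.

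Under (A), $\mathcal P_S$ is dense in $\mathcal K^d$. For the converse, take $K=B_1$, for which $g(z,z')=\frac12|w-w'|^2$. Then (10) says:
$$\text{if }\bar\delta(P,B_1)\le\varepsilon,\text{ then every cap }U(v,2\sqrt\varepsilon)\text{ contains a facet normal of }P.\tag{24}$$
So $B_1$ lies in the closure of $\mathcal P_S$ only if $S=\mathbb S^k$. ∎

### Proof of Theorem 4, part 3

The set $S$ is symmetric and has dimension $k$. After permuting coordinates, we may therefore assume that
$$S'=\{y\in\mathbb R^k:(y,1)/|(y,1)|\in S\}$$
has Hausdorff dimension $k$.

Suppose that the type of a simple polytope $P$ is not represented in $\mathcal P_S$. Rotate $P$ so that its facet normals are $c_j(y_j,1)$ with $c_j\ne0$. By stability, there is $s>0$ such that replacing each $y_j$ by any point of $B(y_j,s)$ gives the normals of a polytope of the same type.

Applying an invertible linear map to all the normals also preserves realizability of the type. Use the maps $(y,t)\mapsto(ay+tv,t)$ with $a>0$ and $v\in\mathbb R^k$. Since the type is not represented, for every $a$ and $v$ at least one of the balls $v+aB(y_j,s)$ misses $S'$.

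Choose an axis-parallel cube containing all the balls $B(y_j,s)$. Divide it into $M^k$ equal subcubes, with $M\ge2$ so large that each ball contains a subcube. By scaling and translation, *every* axis-parallel cube has one of its $M^k$ subcubes disjoint from $S'$. Iterating gives
$$\dim_HS'\le\frac{\log(M^k-1)}{\log M}<k,$$
a contradiction. So every simple type is represented in $\mathcal P_S$, and part 2 applies. ∎

### No rate follows from (A) and (B)

Let $\psi(R)>0$ decrease to $0$ arbitrarily slowly. Fix $v\in\mathbb S^k$ and put $U_i=U\big(v,2\sqrt{\psi(2^{i-1})}\big)$. Choose $\varphi$ with an even, almost everywhere positive density that is at most $4^{-i}$ on $U_i$ for all large $i$. Then (A) and (B) hold.

The expected number of hyperplanes that meet $B_{2^i}$ and have a normal in $U_i$ is $O(2^{-i})$. Almost surely there are none for large $i$. By (24), $\Delta_R(B_1)>\psi(R)$ for all large $R$.
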